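# Metrics of nonpositive mean curvature via the Hahn–Banach theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** C. Zhang and X. Zhang characterized the holomorphic vector bundles on a compact Gauduchon manifold that admit a metric with mean curvature bounded above by a given constant. They applied this to tangent bundles of non-uniruled Kähler manifolds. Their proof quotes two existence theorems, each obtained by the continuity method. We replace both by one application of the Hahn–Banach theorem, followed by a regularity argument. The point is that the mean curvature, viewed as a Hermitian form, is a convex function of the metric. In particular, the Donaldson–Uhlenbeck–Yau theorem is reproved rather than used. For the tangent bundle, we also prove the required splitting directly.

## 1. Introduction

Let $X$ be a connected compact complex manifold of dimension $n$, with a Gauduchon metric $\omega$. Functions are integrated against $\omega^n/n!$. The mean curvature of a Hermitian metric $H$ on a holomorphic vector bundle $E$ is $\Phi_H=i\Lambda_\omega F_H$, so that $2\pi\deg E=\int\operatorname{tr}\Phi_H$. We write $\mu$ for the slope and $\mu_{\max}$ for the slope of the maximal destabilizing subsheaf [Br]. For $a\in\mathbb R$ put
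$$\lambda_a=2\pi a/\operatorname{Vol}(X).$$
Scalars also denote multiples of the identity.

We prove the two main theorems of Zhang and Zhang [ZZ, Theorems 1.1 and 1.3].

**Theorem A.** *For $a\in\mathbb R$, the following are equivalent.*

1. *$E$ has a smooth metric $H_0$ with $\int\lambda_{\max}(\Phi_{H_0})\le 2\pi a$, where $\lambda_{\max}$ is the largest eigenvalue.*
2. *There is a holomorphic decomposition $E=E_a\oplus E_{<a}$, where $E_a$ is zero or polystable of slope $a$, and $E_{<a}$ is zero or has $\mu_{\max}<a$.*
3. *$E$ has a smooth metric $H$ with $\Phi_H\le\lambda_a$.*

*In condition 2, if $\mu_{\max}(E)=a$, then $E_a$ is the maximal destabilizing subsheaf.*

**Theorem B.** *A compact Kähler manifold $X$ is not uniruled if and only if, for every Gauduchon metric, $T_X$ has a smooth metric of nonpositive mean curvature.*

*Suppose that $X$ is not uniruled and that $\mu_{\max}(T_X)=0$ for some Gauduchon metric $\omega_0$. Then $T_X=\mathcal S\oplus\mathcal Q$ with $\mathcal S\neq0$ and $\mathcal Q$ integrable holomorphic subbundles. The bundle $\mathcal S$ is the maximal destabilizing subsheaf for $\omega_0$, and $c_1^{BC}(\mathcal S)=0$. For every Gauduchon metric, $\mathcal S$ is polystable of slope zero, and $\mu_{\max}(\mathcal Q)<0$ if $\mathcal Q\ne0$.*

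The substance of Theorem A is an existence statement. Consider the condition
$$\mu(E)\le a,\quad\text{and}\quad \mu(F)<a\ \text{ for every saturated subsheaf }0\ne F\subsetneq E. \tag{$*_a$}$$

**Theorem C.** *If $E$ satisfies $(*_a)$, it has a smooth metric $H$ such that $\Phi_H=\lambda_a$ if $\mu(E)=a$, and $\Phi_H<\lambda_a$ if $\mu(E)<a$.*

### Previous proofs

In [ZZ], the two cases of Theorem C are quoted separately.

- The case $\mu(E)=a$ is the Donaldson–Uhlenbeck–Yau theorem [UY], in the Gauduchon form of Li and Yau [LY]. One solves a family of perturbed equations by the continuity method and studies their blow-up.
- The case $\mu(E)<a$ is due to Li, Zhang and Zhang [LZZ]. They use the same family and identify its limit with the Harder–Narasimhan filtration.

The most direct previous treatment of both cases that I know is by Wang, Yang and Yau [WYY]. They solve a twisted Hermitian–Einstein equation using a comparison principle, a priori $C^1$ estimates and the implicit function theorem. Each case then needs its own limiting argument. There are related approaches by flows [XYY] and by iteration [FXYY].

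For Theorem B, [ZZ] also quotes the splitting theorem of Loray, Pereira and Touzet [LPT], which rests on Demailly's integrability theorem [De].

### What is new

The statements are known. The new contribution is the proof of Theorem C, which treats both cases at once. A separation argument produces a weak subsolution, condition $(*_a)$ makes it nondegenerate, and integrating a trace shows that it is a solution. No auxiliary nonlinear equation is solved. There is no continuity method, flow, Donaldson functional or a priori $C^1$ estimate.

Theorems A and B then follow by decomposing the bundle into summands that satisfy $(*_a)$. This removes the Jordan–Hölder inductions of [ZZ]. No result of [ZZ], [LY], [LZZ], [WYY], [LPT] or [De] is assumed.

Several ideas are borrowed. The equation we solve is that of [WYY]. The use of Hahn–Banach is in the spirit of Harvey–Lawson [HL] and Lamari [La]. Extracting a subsheaf from the kernel of a degenerate metric goes back to [UY]. A regularity statement like Step 5 below appears in [BS]. Lemma 2 follows the strategy of [LPT] and [De].

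### Results used

Apart from textbook linear analysis, Theorems A and C use only the standard description of subsheaves by projections.

**(S)** *Let $H$ be a smooth metric on $E$. The orthogonal projections onto saturated subsheaves $S\subset E$ are exactly the orthogonal projections $P\in W^{1,2}(\operatorname{End}E)$ with $(1-P)\bar\partial P=0$. Moreover,*
$$2\pi\deg S=\int\big(\operatorname{tr}(P\Phi_H)-|\bar\partial P|^2\big).\tag{1}$$

This is the Chern–Weil formula [Br] together with the regularity theorem for weakly holomorphic subbundles [UY, Po]. The latter is nontrivial, but it is local and says nothing about the existence of metrics. Each of [LY], [LZZ] and [WYY] relies on it too.

Theorem B uses two further results, both also used in [ZZ].

**(U)** *A compact Kähler manifold is not uniruled if and only if $K_X$ is pseudoeffective* [Ou, Theorem 1.1]. *In that case every torsion-free quotient of $\Omega^1_X$ has pseudoeffective determinant* [CP, Theorem 1.4].

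**(L)** *A line bundle of nonnegative degree for every Gauduchon metric is pseudoeffective* [La, Lemme 3.3].

## 2. Proof of Theorem C

### Preliminaries

Write $\Delta=i\Lambda_\omega\partial\bar\partial=g^{j\bar k}\partial_j\partial_{\bar k}$. The Gauduchon condition says that $\int\Delta u=0$. The kernel of $\Delta$ consists of the constants, and its Green operator is bounded from measures to $L^1$.

**Lemma 1.** *A nonnegative measure $u$ on $X$ with $\Delta u\ge -Cu$, for some $C\geq0$, is a bounded function.*

*Proof.* The operator $R=(1-\Delta)^{-1}$ gains two Sobolev derivatives, and it preserves positivity by the maximum principle. Since $(1-\Delta)u\le(1+C)u$, we have $u\le(1+C)^mR^mu$ for all $m$. The right side is continuous for large $m$. ∎

We work on the dual bundle $V=E^*$, of rank $r$. Fix a smooth metric $K$ on $V$, and let $\nabla$ be the $(1,0)$-part of its Chern connection on $\operatorname{End}V$. Adjoints, norms and positivity refer to $K$. Every metric on $V$ is $Kh$ with $h>0$. Put
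$$\Psi(h)=\Phi_{Kh}+\lambda_a,\qquad \Psi_0=\Psi(1),\qquad \tau=2\pi(\deg V+ar)=2\pi r\,(a-\mu(E))\ge0 .$$
For $\operatorname{End}V$-valued $(1,0)$-forms, $\Gamma^*A\Gamma'$ means $\sum_j\Gamma_j^*A\Gamma'_j$ in a unitary coframe.

The usual formula $\Psi(h)=\Psi_0-g^{j\bar k}\partial_{\bar k}(h^{-1}\nabla_jh)$ gives
$$h\Psi(h)=Q(h)-Lh,\qquad Q(h)=(\nabla h)^*h^{-1}\nabla h,\quad Lh=g^{j\bar k}\partial_{\bar k}\nabla_jh-h\Psi_0,\tag{2}$$
$$\operatorname{tr}\Psi(h)=\operatorname{tr}\Psi_0-\Delta\log\det h,\qquad \int\operatorname{tr}\Psi(h)=\tau.\tag{3}$$
The operator $L$ is linear. It preserves Hermitian endomorphisms, because $h\Psi(h)$ and $Q(h)$ are Hermitian.

We shall find a smooth $h>0$ and a constant $c\ge0$ with
$$\Psi(h)=c\,h^{-1}.$$
This proves Theorem C. Indeed, the dual metric on $E$ then has mean curvature $\lambda_a-c\,(h^{-1})^{t}$, and by (3) we have $c>0$ exactly when $\mu(E)<a$.

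For an $\operatorname{End}V$-valued $(1,0)$-form $\Gamma$, set
$$Q_\Gamma(h)=(\nabla h)^*\Gamma+\Gamma^*\nabla h-\Gamma^*h\Gamma .$$
This expression is *linear* in $h$. For $h>0$, $c\in\mathbb R$ and Hermitian $B$, completing the square gives
$$Q_\Gamma(h)\le Q(h),\qquad \operatorname{tr}(2cB-BhB)\le c^2\operatorname{tr}h^{-1},\tag{4}$$
with equality for $\Gamma=h^{-1}\nabla h$ and $B=ch^{-1}$.

Let $\mathcal W$ be the algebra of $W^{1,2}\cap L^\infty$ sections of $\operatorname{End}V$. Call a Hermitian $h\in\mathcal W$ a *weak metric* if it is bounded below by a positive constant. By mollifying in local unitary frames, any Hermitian element of $\mathcal W$ is a limit, in $W^{1,2}$ and almost everywhere, of smooth ones with the same constant bounds. This has two consequences.

- Identities (2) and (3) hold for weak metrics, in the $\mathcal W$-module $L^1+W^{-1,2}$.
- If $T\in L^1+W^{-1,2}$ and $A\in\mathcal W$ are semipositive, then $\operatorname{tr}(AT)\ge0$.

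### Step 1. Separation

*There are a semipositive Hermitian $\operatorname{End}V$-valued measure $h$ and a constant $c\ge0$, not both zero, such that*
$$Q_\Gamma(h)\le Lh+c\quad\text{as distributions, for all smooth }\Gamma,\tag{5}$$
$$\int\operatorname{tr}(2cB-BhB)\le\tau c\quad\text{for all smooth Hermitian }B.\tag{6}$$

Given smooth $\Gamma$ and $B$ as above, a smooth endomorphism $A>0$ and a constant $b>0$, consider the linear form
$$\ell(h,c)=\int\operatorname{tr}\big[A\,(Q_\Gamma(h)-Lh-c)\big]+b\Big(\int\operatorname{tr}(2cB-BhB)-\tau c\Big).$$
Integration by parts writes it as $\int\operatorname{tr}(Gh)+sc$. This identifies $\ell$ with an element $(G,s)$ of the Banach space $Y=C^0(X,\operatorname{Herm}V)\oplus\mathbb R$. Let $\mathcal C\subset Y$ be the convex cone of nonempty finite sums of such forms. Let $Y_+$ be the open convex cone $\{G>0,\ s>0\}$.

These cones are disjoint. To see this, take $\ell=\sum\ell_i\in\mathcal C$, and put $A=\sum A_i$ and $b=\sum b_i$. For smooth $h>0$, (2) and (4) give
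$$\ell(h,c)\le\int\operatorname{tr}\big[A\,(h\Psi(h)-c)\big]+b\Big(c^2\int\operatorname{tr}h^{-1}-\tau c\Big).$$
Now take $h=A^{-1}$ and $c=b^{-1}$. By (3), the right side is
$$\tau-b^{-1}\!\int\operatorname{tr}A+b^{-1}\!\int\operatorname{tr}A-\tau=0 .$$
An element of $Y_+$ would be positive on this pair, so $\ell\notin Y_+$.

By Hahn–Banach, some nonzero $(h,c)\in Y^*$ is nonnegative on $Y_+$ and nonpositive on $\mathcal C$. Thus $h$ is a semipositive measure, $c\geq0$, and $\ell(h,c)\le0$ for every $\ell$. Letting $b\to0$ gives (5), and letting $A\to0$ gives (6).

### Step 2. The measure $h$ belongs to $\mathcal W$

Take $\Gamma=0$ in (5) and take the trace:
$$\Delta\operatorname{tr}h\ge\operatorname{tr}(h\Psi_0)-cr\ge-C(1+\operatorname{tr}h).$$
By Lemma 1, $1+\operatorname{tr}h$ is bounded. Hence $h\in L^\infty$.

Integrating the trace of (5) now gives $2\operatorname{Re}\langle\nabla h,\Gamma\rangle\le C+C\|\Gamma\|_{L^2}^2$ for all smooth $\Gamma$. So $\nabla h\in L^2$ by the Riesz representation theorem. Since $h$ is Hermitian, $h\in\mathcal W$.

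By density, (5) and (6) hold for all $\Gamma$ and $B$ in $L^2$.

### Step 3. Nondegeneracy almost everywhere

For $\delta>0$, let $h_\delta=h+\delta$, which is a weak metric. Put
$$P_\delta=\delta h_\delta^{-1},\qquad \Gamma_\delta=h_\delta^{-1}\nabla h .$$
Then $0\le P_\delta\le1$. As $\delta\to0$, $P_\delta$ converges pointwise to the orthogonal projection $P$ onto $\ker h$.

Taking $B=ch_\delta^{-1}$ in (6), and using $h\le h_\delta$, gives
$$\int c\operatorname{tr}h_\delta^{-1}\le\tau.\tag{7}$$
(For $c=0$ this is just $\tau\ge0$.)

Next take $\Gamma=\Gamma_\delta$ in (5). Since $Q_{\Gamma_\delta}(h)=Q(h_\delta)+\delta\Gamma_\delta^*\Gamma_\delta$, we get
$$Q(h_\delta)+\delta\,\Gamma_\delta^*\Gamma_\delta\le Lh+c=Lh_\delta+\delta\Psi_0+c.\tag{8}$$
We have $\nabla P_\delta=-\Gamma_\delta P_\delta$ and $P_\delta^2\le P_\delta$, so $|\nabla P_\delta|^2\le\operatorname{tr}(P_\delta\Gamma_\delta^*\Gamma_\delta)$. Multiply (8) by $h_\delta^{-1}$, take the trace, and use (2) and (3):
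$$\Delta\log\det h_\delta\ \ge\ \operatorname{tr}\Psi_0-\operatorname{tr}(P_\delta\Psi_0)-c\operatorname{tr}h_\delta^{-1}+|\nabla P_\delta|^2.\tag{9}$$

We claim that $P=0$. If $c>0$, this follows from (7) by monotone convergence.

Suppose that $c=0$, so that $h\neq0$. Integrating (9) gives
$$\tau+\|\nabla P_\delta\|_{L^2}^2\le\int\operatorname{tr}(P_\delta\Psi_0).$$
Hence $P_\delta\to P$ weakly in $W^{1,2}$, and
$$\tau\le\int\big(\operatorname{tr}(P\Psi_0)-|\bar\partial P|^2\big).\tag{10}$$

Integrating the trace of (8) shows that $\delta\|\Gamma_\delta\|_{L^2}^2$ is bounded. So $P_\delta\nabla h=\delta\Gamma_\delta\to0$ in $L^2$. Thus $P\nabla h=0$, and taking adjoints gives $(\bar\partial h)P=0$. Differentiating $hP=0$ now gives $h\,\bar\partial P=0$, that is, $(1-P)\bar\partial P=0$.

By (S), $P$ is the projection onto a saturated subsheaf $S\subset V$, and (10) reads
$$\deg V+ar\le\deg S+a\operatorname{rk}S.$$
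The saturated subsheaf $F=(V/S)^*\subset E$ is nonzero because $h\ne0$, and the last inequality says that $\mu(F)\ge a$. Condition $(*_a)$ forces $F=E$. Hence $P=0$.

### Step 4. The subsolution is a solution

As $\delta\to0$, the functions $w_\delta=\log\det h_\delta$ decrease to $w=\log\det h$. By Steps 2 and 3, $w$ is bounded above and finite almost everywhere.

By (9) and (7), $\Delta w_\delta$ is bounded below by functions with uniformly bounded $L^1$ norms. Its integral is zero, so it is a measure of uniformly bounded total variation. Therefore $w_\delta$ minus its mean is bounded in $L^1$. By Fatou's lemma the means cannot tend to $-\infty$. Hence $w_\delta\to w$ in $L^1$, and (9) gives
$$\Delta w\ge\operatorname{tr}\Psi_0-c\operatorname{tr}h^{-1}.$$

The left side has integral zero, while the right side has nonnegative integral by (7). So equality holds, and
$$\int c\operatorname{tr}h^{-1}=\tau.$$
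In particular $\Delta w\le\operatorname{tr}\Psi_0$. Lemma 1, applied to $1+\operatorname{ess\,sup}w-w$, shows that $w$ is bounded. Thus $h$ is a weak metric.

We can now take $\Gamma=h^{-1}\nabla h$ in (5). It says that $T=c-h\Psi(h)$ is semipositive. By (3),
$$\int\operatorname{tr}(h^{-1}T)=\int c\operatorname{tr}h^{-1}-\tau=0.$$
Since $h^{-1}$ is bounded below by a positive constant, $T=0$. So $\Psi(h)=ch^{-1}$ weakly.

### Step 5. Smoothness

In local coordinates and a holomorphic frame, let $H$ be the matrix of $Kh$. Both $H$ and $H^{-1}$ lie in $W^{1,2}\cap L^\infty$, and
$$g^{j\bar k}\partial_{\bar k}(H^{-1}\partial_jH)=-\Phi,\qquad \Phi=cH^{-1}K-\lambda_a\in L^\infty.\tag{11}$$
The product rule gives
$$\begin{aligned}\Delta H&=g^{j\bar k}(\partial_{\bar k}H)H^{-1}(\partial_jH)-H\Phi\ \ge -C,\\ \Delta H^{-1}&=g^{j\bar k}(\partial_jH^{-1})H(\partial_{\bar k}H^{-1})+\Phi H^{-1}\ \ge-C.\end{aligned}\tag{12}$$

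We first show that $H$ is continuous. For a constant vector $v$, let $u=v^*H^{\pm1}v$, so that $\Delta u\ge-C$. Fix a point $x$, and let $M(\rho)$ be the essential supremum of $u$ on $B_\rho(x)$. The scalar weak Harnack inequality [GT, Theorem 8.18] gives
$$\rho^{-2n}\int_{B_{2\rho}(x)}\big(M(4\rho)-u\big)\le C\big(M(4\rho)-M(\rho)+\rho^2\big)\longrightarrow0\qquad(\rho\to0).$$
So at every point $u$ converges in mean to its essential upper limit.

By polarization, $H$ and $H^{-1}$ have limits in mean at every point. These limits are mutually inverse, and we take them as the pointwise values. All the functions $v^*H^{\pm1}v$ are then upper semicontinuous. If $x_i\to x$ and $H(x_i)\to H'$, it follows that $H'\le H(x)$ and $H'^{-1}\le H(x)^{-1}$. Hence $H'=H(x)$, and $H$ is continuous.

Now read (11) as a *linear* system for $H$ in divergence form. Its leading coefficients $g^{j\bar k}H^{-1}$ are continuous and strongly elliptic. Its lower-order coefficients and right side are bounded. Linear $L^p$ theory [GM, Chapter 7] gives $H\in W^{1,p}_{\rm loc}$ for all $p<\infty$.

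The first equation in (12) then gives $H\in W^{2,p}_{\rm loc}$ for all $p<\infty$, so $H\in C^{1,\alpha}_{\rm loc}$. Its right side is a smooth function of $x$, $H$ and $dH$, so Schauder theory gives $H\in C^\infty$. This proves Theorem C. ∎

## 3. Proof of Theorem A

**2 ⇒ 3.** The stable summands of $E_a$ satisfy $(*_a)$, and so does $E_{<a}$ if it is nonzero. Take the direct sum of the metrics given by Theorem C.

**3 ⇒ 1.** Integrate.

**1 ⇒ 2.** Write $(E,H_0)$ as an orthogonal direct sum of nonzero holomorphic subbundles $E_i$, with as many summands as possible. The curvature is block diagonal, so each $E_i$ satisfies condition 1. For a saturated subsheaf $0\ne F\subset E_i$ with projection $P$, formula (1) gives
$$2\pi\deg F\le2\pi a\operatorname{rk}F-\|\bar\partial P\|_{L^2}^2.$$
Thus $\mu(F)\le a$. If equality holds, then $P$ is a holomorphic orthogonal projection, and $F=E_i$ by maximality.

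So each $E_i$ satisfies $(*_a)$. Those of slope $a$ are stable; let $E_a$ be their sum. The others have $\mu_{\max}<a$; let $E_{<a}$ be their sum.

Finally, consider any decomposition as in condition 2. If $\mu_{\max}(E)=a$, then $E_a\ne0$. It is semistable of slope $a$, and all Harder–Narasimhan slopes of $E/E_a$ are smaller than $a$. So it is the maximal destabilizing subsheaf. ∎

## 4. Proof of Theorem B

The next lemma is the part of [LPT, Theorem 5.2] that we need. Its proof uses only local convolution, Stokes' theorem and Hodge theory.

**Lemma 2.** *Let $X$ be compact Kähler with $K_X$ pseudoeffective. A saturated subsheaf $0\ne F\subset T_X$ whose determinant has a flat Hermitian metric is a holomorphic direct summand of $T_X$.*

*Proof.* Let $p=\operatorname{rk}F$, $q=n-p$ and $N=(\det F)^*$, and let $\kappa$ be a Kähler form. The inclusion of $F$ defines a nonzero section $v\in H^0(\Lambda^pT_X\otimes N)$. We compute in parallel unit frames of $N$.

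A semipositively curved singular metric on $K_X$ defines a measure
$$\nu=e^\varphi\, i^{n^2}dz\wedge d\bar z,\qquad dz=dz_1\wedge\dots\wedge dz_n,$$
whose local weights $\varphi$ are plurisubharmonic. Its density is bounded and positive almost everywhere. Let $\theta=\iota_v\,dz$, a local holomorphic $q$-form. Then $T=i^{q^2}e^\varphi\,\theta\wedge\bar\theta$ is a globally defined positive current.

*First we show that $\partial(\iota_v\nu)=0$.* In a chart, let $\varphi_\varepsilon\downarrow\varphi$ be the usual convolutions, and define $T_\varepsilon$ using $\varphi_\varepsilon$. Since $\theta$ is holomorphic,
$$i\partial\bar\partial T_\varepsilon=e^{-\varphi_\varepsilon}\,i^{(q+1)^2}\,\partial(e^{\varphi_\varepsilon}\theta)\wedge\overline{\partial(e^{\varphi_\varepsilon}\theta)}+i\partial\bar\partial\varphi_\varepsilon\wedge T_\varepsilon .$$
The last term is positive, and the $\varphi_\varepsilon$ are locally uniformly bounded above. So locally
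$$i\partial\bar\partial T_\varepsilon\wedge\kappa^{p-1}\ge C^{-1}\,|\partial(e^{\varphi_\varepsilon}\theta)|^2\,\kappa^n,\tag{13}$$
with $C$ independent of $\varepsilon$.

In the limit, $i\partial\bar\partial T\wedge\kappa^{p-1}$ is a nonnegative measure on $X$. Its mass is zero by Stokes' theorem, so it vanishes. Testing (13) against a cutoff function now shows that $\partial(e^{\varphi_\varepsilon}\theta)\to0$ in $L^2_{\rm loc}$. Hence $\partial(e^\varphi\theta)=0$, which is Demailly's identity. Since $\iota_v\nu=i^{n^2}e^\varphi\theta\wedge d\bar z$, the assertion follows.

*Next we find a holomorphic form $\alpha$ with $\alpha(v)=1$.* The $N$-valued $(0,p)$-form $\iota_v\kappa^p$ is $\bar\partial$-closed. A constant multiple of its conjugate is therefore a $\partial$-closed $N^*$-valued $(p,0)$-form $\beta$ with $\beta(v)=|v|^2$.

Hodge theory for the unitary flat bundle $N^*$ gives $\beta=\alpha+\partial\gamma$, with $\alpha$ harmonic and hence holomorphic. The holomorphic function $\alpha(v)$ is constant, and
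$$0<\int_X|v|^2\,\nu=\alpha(v)\,\nu(X)\pm\int_X\partial\gamma\wedge\iota_v\nu=\alpha(v)\,\nu(X).$$
After rescaling, $\alpha(v)=1$.

In particular $v$ has no zeros. It is decomposable on a dense set, hence everywhere. It therefore defines a subbundle, which equals $F$ because $F$ is saturated. Writing $v=v_1\wedge\dots\wedge v_p$ locally, the map
$$\xi\longmapsto\sum_{j=1}^p\alpha(v_1,\dots,v_{j-1},\xi,v_{j+1},\dots,v_p)\,v_j$$
depends only on $\alpha$ and $v$. It is a holomorphic retraction $T_X\to F$. ∎

*Proof of Theorem B.* Suppose that $T_X$ has a metric of nonpositive mean curvature for every Gauduchon metric. Then $\deg K_X\ge0$ for every such metric, so $X$ is not uniruled by (L) and (U).

Conversely, suppose that $X$ is not uniruled, and let $0\neq F\subset T_X$ be saturated. The map $\Omega^1_X\to F^*$ is surjective outside codimension two. So by (U), $(\det F)^*$ has a singular metric with semipositive curvature current. For any Gauduchon metric, the mass of this current is $-2\pi\deg F$. There are two possibilities:

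- The current is nonzero, and $\deg F<0$ for every Gauduchon metric.
- The current is zero. Then $\det F$ is Hermitian flat, and $F$ is a direct summand of $T_X$ by Lemma 2.

Write $T_X=\bigoplus E_i$ with each $E_i$ holomorphically indecomposable. A saturated subsheaf $0\ne F\subsetneq E_i$ is saturated in $T_X$. It is not a direct summand of $T_X$, since a retraction would restrict to $E_i$. Hence every $E_i$ satisfies $(*_0)$ for every Gauduchon metric.

Let $\mathcal S$ be the sum of the $E_i$ with Hermitian flat determinant, and let $\mathcal Q$ be the sum of the others. Then $c_1^{BC}(\mathcal S)=0$. For every Gauduchon metric, $\mathcal S$ is zero or polystable of slope zero, and $\mathcal Q$ is zero or has $\mu_{\max}<0$.

Theorem C gives metrics with $\Phi=0$ on $\mathcal S$ and $\Phi<0$ on $\mathcal Q$. Their sum has $\Phi\le0$, which proves the equivalence. If $\mu_{\max}(T_X)=0$ for $\omega_0$, then $\mathcal S$ is nonzero and is the maximal destabilizing subsheaf, by Theorem A.

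It remains to check integrability when both summands are nonzero. The Lie bracket defines a holomorphic section of $\Lambda^2\mathcal S^*\otimes\mathcal Q$. This bundle has negative mean curvature, so the section vanishes by the maximum principle. Thus $\mathcal S$ is integrable.

The top exterior power of the projection $T_X\to\mathcal S$ is a holomorphic form with values in the unitary flat bundle $\det\mathcal S$. It is closed because $X$ is compact Kähler. Its kernel $\mathcal Q$ is therefore integrable. ∎

## References

[BS] S. Bando and Y.-T. Siu, *Stable sheaves and Einstein–Hermitian metrics*, in Geometry and Analysis on Complex Manifolds, World Scientific, 1994.

[Br] L. Bruasse, *Harder–Narasimhan filtration on non Kähler manifolds*, Internat. J. Math. 12 (2001).

[CP] J. Cao and M. Păun, *Remarks on relative canonical bundles and algebraicity criteria for foliations in Kähler context*, arXiv:2502.02183.

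[De] J.-P. Demailly, *On the Frobenius integrability of certain holomorphic p-forms*, in Complex Geometry (Göttingen, 2000), Springer, 2002.

[FXYY] J. Fan, Z. Xiong, X. Yang and S.-T. Yau, *Iterative construction of Hermitian-Einstein metrics on stable bundles*, arXiv:2606.30121.

[GM] M. Giaquinta and L. Martinazzi, *An Introduction to the Regularity Theory for Elliptic Systems, Harmonic Maps and Minimal Graphs*, 2nd ed., Edizioni della Normale, 2012.

[GT] D. Gilbarg and N. Trudinger, *Elliptic Partial Differential Equations of Second Order*, 2nd ed., Springer, 1983.

[HL] R. Harvey and H. B. Lawson, *An intrinsic characterization of Kähler manifolds*, Invent. Math. 74 (1983).

[La] A. Lamari, *Courants kählériens et surfaces compactes*, Ann. Inst. Fourier 49 (1999).

[LPT] F. Loray, J. V. Pereira and F. Touzet, *Singular foliations with trivial canonical class*, Invent. Math. 213 (2018).

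[LY] J. Li and S.-T. Yau, *Hermitian-Yang-Mills connection on non-Kähler manifolds*, in Mathematical Aspects of String Theory, World Scientific, 1987.

[LZZ] C. Li, C. Zhang and X. Zhang, *Mean curvature positivity and rational connectedness*, arXiv:2112.00488.

[Ou] W. Ou, *A characterization of uniruled compact Kähler manifolds*, arXiv:2501.18088.

[Po] D. Popovici, *A simple proof of a theorem by Uhlenbeck and Yau*, Math. Z. 250 (2005); arXiv:math/0311031.

[UY] K. Uhlenbeck and S.-T. Yau, *On the existence of Hermitian-Yang-Mills connections in stable vector bundles*, Comm. Pure Appl. Math. 39 (1986).

[WYY] M. Wang, X. Yang and S.-T. Yau, *Existence of twisted Hermitian-Einstein metrics on unstable vector bundles*, arXiv:2606.15102.

[XYY] Z. Xiong, X. Yang and S.-T. Yau, *The prescribed Hermitian-Yang-Mills flow II*, arXiv:2606.21073.

[ZZ] C. Zhang and X. Zhang, *Mean curvature nonpositivity and rational connectedness*, arXiv:2610.29268.
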